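# Efficiency and Stochastic Stability in Team Formation over Finite Horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the team formation process of Boncinelli, Muscillo and Pin, the stochastically stable states are those with the maximum number of projects. That result lets time go to infinity before the error rate $\epsilon$ goes to zero. We extend it to finite horizons and find how much of the maximum each time scale guarantees. If a project uses at most $k$ units of time, the guarantee is $1/k$ before time $1/\epsilon$, then $2/k$ until time $1/\epsilon^2$, and $3/(k+1)$ at every later fixed power of $1/\epsilon$. All three constants are optimal. We then let the number of available projects grow. When errors occur one at a time, we classify the worst-case waiting time for every target fraction of the maximum: it is polynomial, quasi-polynomial, stretched exponential or exponential, with transitions exactly at $2/k$ and $3/(k+1)$.

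## 1 Introduction

In this paper we study how efficient a decentralized process of team formation becomes in a given amount of time.

We use the model of Boncinelli, Muscillo and Pin (2021), henceforth BMP. Agents with limited time join every project that they can fit in, and projects dissolve by mistake with a small probability $\epsilon$. The main result of BMP, their Proposition 3, is that the stochastically stable states are exactly those with the maximum number of projects. It gives no information about any finite horizon.

Our main result, Proposition 4, identifies the states selected at horizons between $\epsilon^{-d}$ and $\epsilon^{-d-1}$, for every $d$. The theorem of BMP is the case of large $d$. If no project uses more than $k$ units of time, the selected states have at least the fraction

$$\rho_0=\frac1k,\qquad \rho_1=\frac2k,\qquad \rho_d=\frac3{k+1}\quad(d\ge2)$$

of the maximum number of projects, and no constant can be raised. Thus the ability to lose two projects at once delivers the full worst-case guarantee. Anything better may require losing a number of projects proportional to the size of the model.

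Limits in $\epsilon$ can hide very large constants. In Proposition 8 we therefore let the number $m$ of available projects grow and choose the best error rate for each model. For $k\ge3$, with errors occurring one at a time, the worst-case expected time to reach a fraction $\alpha$ of the maximum is as follows.

| Target | Waiting time |
|---|---|
| $\alpha<2/k$ | $m^{\Theta(1)}$ |
| $2/k\le\alpha<3/(k+1)$ | $m^{\Theta(\log m)}$ |
| $\alpha=3/(k+1)$ | $\exp(m^{1/2+o(1)})$ |
| $\alpha>3/(k+1)$ | $\exp(\Theta(m))$ |

For the destructive errors of BMP, several of which may occur in one period, we prove the first and last rows and the lower bounds in the other two. We do not prove the two middle upper bounds for those errors.

Section 2 reviews earlier work and Section 3 sets out the model. Section 4 treats stochastic stability at each time scale, and Section 5 treats waiting times. Section 6 lists open questions. The Appendices contain the two proofs behind the lower bounds.

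## 2 Literature

Jackson and Watts (2002) applied stochastic stability to network formation. Boncinelli and Pin (2018) obtained the selection of maximum matchings, which BMP extended to teams. Ellison (2000) stressed the role of waiting times in such predictions.

The link between time scales and the depth of local optima is classical (Freidlin and Wentzell, 1984; Hajek, 1988). Part (i) of Proposition 4 is an instance of it, which we prove by balancing flows across cuts, in the spirit of Connors and Kumar (1989). Our contribution lies in the sharp fractions and the waiting times.

For matchings, Sasaki and Hajek (1988) showed that annealing finds a nearly maximum solution in polynomial time but may need exponential time for a maximum one; see also Jerrum and Sinclair (1989). Coviello and Franceschetti (2012) found a similar gap when leaders recruit followers. Chen, Mikulincer, Reichman and Wein (2025) proved lower bounds for independent sets that hold at every temperature, and we borrow their device of replacing a vertex by many mutually exclusive copies. Our upper bound for sequential errors uses the entropy method of Liu, Mohanty, Raghavendra, Rajaraman and Wu (2024).

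Our constants are familiar from local search for $k$-set packing. Hurkens and Schrijver (1989) approach $2/k$ with exchanges of bounded size. Cygan, Grandoni and Mastrolilli (2013), Cygan (2013) and Fürer and Yu (2014) approach $3/(k+1)$ with exchanges of logarithmic size. We use their idea of peeling off one-for-one exchanges, and a graph lemma of Berman and Fürer (1994). In Cygan's theorem the width of the exchanges grows as the ratio approaches $3/(k+1)$. We show that this exact ratio is attained with a temporary loss of only two projects.

On the negative side, Sviridenko and Ward (2013) gave states of efficiency $3/k$ that resist exchanges of linear size. Fürer and Yu gave states of efficiency $3/(k+1)$ that resist exchanges of size of order $m^{1/5}$. Lemma 2 strengthens both examples.

We make no claim about the best centralized algorithm. Hajiaghayi and Mittal (2026) reach the fraction $(4-o(1))/k$ in polynomial time as $k$ grows. By our results, the decentralized process needs exponential time to match them.

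## 3 Model

### 3.1 The team formation model

Each agent $i$ in a finite set $N$ has $w_i$ units of time, which we call hours. The technology is a set $P$ of $m\ge2$ projects. A project $p$ consists of an activity and a team $\mathbf t(p)$, a nonzero vector of nonnegative integers with $\mathbf t(p)\le\mathbf w$. It uses $h(p)=\sum_i t_i(p)$ hours. The feasible states are

$$X=\Big\{x\subseteq P:\ \sum_{p\in x}\mathbf t(p)\le\mathbf w\Big\}.$$

We write $\ell(x)=|x|$ and $\ell^*=\max_X\ell$. The set $\mathcal M$ collects the states that are maximal under inclusion, and $\mathcal L$ those with $\ell(x)=\ell^*$.

A *$k$-model* is one in which $h(p)\le k$ for all $p$. Every model is a $k$-model for some $k\ge2$, and endowments are unrestricted. If each member contributes one hour, $k$ bounds the size of a team. A requirement that each activity be performed by at most one team can be encoded with one fictitious agent per activity, which raises $k$ by one.

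### 3.2 Assumptions

We maintain the assumption of BMP on utilities.

**Assumption v0.** When a project is added to a state, all its members strictly gain.

This assumption justifies the unperturbed dynamics. In each period one project is drawn from a distribution with full support. It is formed if it is absent and there is time for it, and nobody leaves a project on purpose. The state at time $s$ is $x^s$. For $\epsilon\in(0,1/2]$ we consider three perturbations.

- In the *destructive scheme* of BMP, after the draw, each existing project dissolves independently with probability $\epsilon$.
- In their *uniform scheme*, errors also hit absent projects, and create them when feasible.
- In the *sequential scheme*, modeled on Jackson and Watts (2002), only the drawn project $p$ is revised. If $x\cup\{p\}\in X$, the next state is $x\cup\{p\}$ with probability $1-\epsilon$ and $x\setminus\{p\}$ with probability $\epsilon$. Otherwise the state is unchanged.

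With uniform draws at Poisson times, the sequential scheme dissolves existing projects independently at a common rate. It is thus the continuous-time counterpart of the destructive scheme.

Two states are *adjacent* if they differ by one project. Section 4 needs only the following property, which allows errors to be correlated and to depend on the whole history.

**Assumption e0.** There is $\kappa\ge1$, independent of $\epsilon$, such that after any history ending in $x$ the probability of moving to $y$ is at most $\kappa\epsilon^{|x\setminus y|}$. If $y$ is adjacent to $x$, it is also at least $\epsilon^{|x\setminus y|}/\kappa$.

All three schemes satisfy e0. Each lost project requires its own error. An adjacent state is reached by drawing the project in which the two states differ, with no unnecessary errors.

### 3.3 Maximal states and improving paths

A *path* from $x$ is a sequence of successively adjacent feasible states starting at $x$. It is *improving* if its last state has more projects than $x$. Its *depth* is the largest value of $\ell(x)-\ell(y)$ over its states $y$.

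**Definition 1.** $\mathcal L_d$ is the set of states with no improving path of depth at most $d$.

In words, a state in $\mathcal L_d$ cannot be improved without first falling more than $d$ projects behind. We have $\mathcal M=\mathcal L_0\supseteq\mathcal L_1\supseteq\cdots$, and $\mathcal L_d=\mathcal L$ for $d\ge\ell^*$.

**Example 1 (Hypergraph models).** Take a hypergraph $(V,E)$ with $n$ vertices, with repeated edges allowed. Suppose that each edge has one, two or three vertices, called its *ends*, and that each vertex lies in between one and $k$ edges.

Create an agent with one hour for each pair $(v,e)$ with $v\in e$. Each edge $e$ is a project, performed by the agents $(v,e)$ with $v\in e$. Each vertex $v$ gives $M$ projects with different activities, called its *copies*, all performed by the agents $(v,e)$ with $e\ni v$. An agent's utility is her number of projects.

A state is feasible exactly when it has at most one copy of each vertex and no edge together with a copy of one of its ends. Hence $m=nM+|E|$ and $\ell^*\ge|E|$. This is a $k$-model if no edge has more than $k$ ends. A *vertex state* has one copy of each vertex, and so has $n$ projects. ∎

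## 4 Stochastic stability

### 4.1 Preliminary results

We first show that inefficient states have shallow and short improving paths. Constants in $O$, $\Omega$ and $\Theta$ depend only on $k$ and $\alpha$.

**Lemma 1.** *Let $x$ be a state of a $k$-model, $k\ge2$.*

*(i) If $\ell(x)<\ell^*/k$, then $x$ has an improving path of depth $0$.*

*(ii) If $\ell(x)\le\alpha\ell^*$ with $\alpha<2/k$, then $x$ has an improving path of depth at most $1$, made of $O(1)$ one-for-one exchanges followed by an addition.*

*(iii) If $k\ge3$ and $\ell(x)\le\alpha\ell^*$ with $\alpha<3/(k+1)$, then $x$ has an improving path of depth at most $2$ and length $O(\log m)$.*

*(iv) If $k\ge3$ and $\ell(x)<3\ell^*/(k+1)$, then $x$ has an improving path of depth at most $3$ and length $O(\sqrt m\log m)$.*

*Proof.* Fix $o\in\mathcal L$. Call the projects in $V=x\setminus o$ *vertices* and those in $E=o\setminus x$ *edges*. Label the hours that $x\cap o$ leaves unused. Assign to each vertex the hours it needs, using no hour twice, and do the same separately for the edges. The *ends* of an edge are the vertices that share an hour with it. Each edge has at most $k$ ends, and each vertex is an end of at most $k$ edges.

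An edge can be added once its ends have been removed. As we remove vertices and add edges, we delete them from $V$ and $E$, so the remaining edges lose ends. Call an edge *free*, a *loop* or a *link* if it currently has zero, one or two ends. Let $n_1$ and $n_2$ count loops and links. If no edge is free, counting incidences gives

$$|E|\le k|V|,\qquad n_1\ge2|E|-k|V|,\qquad 2n_1+n_2\ge3|E|-k|V|.\tag{1}$$

*Part (i).* Here $|E|-k|V|\ge\ell^*-k\ell(x)>0$, so some edge is free.

*Part (ii).* Put $\delta=2-k\alpha>0$. Then $2|E|-k|V|\ge\delta\ell^*$, and one-for-one exchanges do not lower the left side.

As long as no edge is free, perform a round in which every vertex carrying a loop is exchanged for one such loop. By (1), a round makes at least $\delta\ell^*/k$ exchanges. Since $|V|\le\ell^*$, a free edge appears within $k/\delta$ rounds.

Keep only the exchanges on which this edge depends: those that remove its original ends, those that remove the other original ends of the edges used in these, and so on. There are at most $\sum_{j\le k/\delta}k^j$ of them. Perform them in order and add the free edge.

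*Part (iii).* We need two facts.

**(A)** If a tree of links spans $S\subseteq V$, we can replace $S$ by the $|S|-1$ links along a path of depth at most $2$. Remove a root, and then repeatedly remove a neighbor of the removed set and add the connecting link. If one further edge has all its ends in $S$, adding it restores the original number of projects. Two such edges give an improvement.

**(B)** (Berman and Fürer, 1994.) Suppose that, in a multigraph with at most $m$ nodes and with loops allowed, some nonempty node set spans at least $3/2$ edges per node. Then some tree with $O(\log m)$ nodes spans two further edges.

To see this, work inside a minimal such set. By minimality, every subset $S$ meets at least $3|S|/2$ edges. Let $B_i$ be the ball of radius $i$ around a node. For some $i=O(\log m)$ we have $|B_{i+1}|<3|B_i|/2$. Then $B_{i+1}$ spans more edges than nodes, so two of its edges lie outside a breadth-first tree. The tree paths from their ends to the root form the required tree.

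Now define

$$\xi=3|E|-(k+1)|V|\ \ge\ 3\ell^*-(k+1)\ell(x).$$

Removing $a$ vertices and adding $a+j$ edges changes $\xi$ by

$$(k-2)a-3j.\tag{2}$$

Part (iii) follows from the next claim.

**Claim.** If $k\ge3$ and $\xi>0$, there is a path of depth at most $2$ and length $O((\ell^*/\xi)\log m)$ that removes only vertices, adds only edges, and gains exactly one project.

Keep $\xi$ for the initial value, and put $L=\lceil2\ell^*/\xi\rceil\le5\ell^*/\xi$. We partition $V$ into *pieces*, each with a spanning tree of links. A component of the graph of links with fewer than $L$ vertices is a *small* piece. In every other component, take a spanning tree and keep cutting links as long as both parts have at least $L$ vertices. The resulting trees are the *large* pieces.

A large piece has at most $kL$ vertices, since every branch at its centroid has fewer than $L$. There are at most $\ell^*/L\le\xi/2$ large pieces.

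We proceed in rounds $j=0,1,\dots$, with $u_j$ pieces remaining at the start of round $j$. Let $H_j$ be the multigraph whose nodes are these pieces and whose edges are the current loops and links outside their spanning trees. A link inside a piece is a loop of $H_j$. We stop if some edge is free or if (B) applies to $H_j$. Otherwise we use (A) to exchange every piece that carries a loop of $H_j$ for its tree and one such loop. These exchanges preserve the number of projects.

Suppose that we stop in none of the rounds $0,1,2$. Let $H_j$ have $a_j$ loops and $b_j$ other edges. By (2), each exchanged piece raises $3|E|-(k+1)|V|$ by at least one. The spanning trees account for $|V|-u_j$ links. The last inequality in (1) therefore gives

$$2a_j+b_j\ \ge\ u_j+\xi+(u_0-u_j)=u_0+\xi\qquad(j=0,1,2).\tag{3}$$

Since (B) does not apply, $a_j+b_j\le3u_j/2$. Two loops on one piece would leave a free edge in the next round, so $u_{j+1}=u_j-a_j$ for $j=0,1$.

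In $H_0$, an edge that is not a loop joins two large pieces. Since (B) does not apply, $b_0\le3\xi/4$. Then (3) gives $a_0\ge u_0/2$, so $u_1\le u_0/2$. Next, $a_1\ge u_0-3u_1/2\ge u_0/4$, so $u_2\le u_0/4$. Finally $2a_2+b_2\le3u_2\le3u_0/4$, which contradicts (3).

We thus stop after at most two rounds of exchanges. Either an edge is free, or (B) gives a tree of links through $O(\log m)$ pieces with two further edges, to which (A) applies. This final move uses $O(\log m)$ edges outside the spanning trees of the pieces.

As in (ii), keep only the earlier exchanges on which the final move depends. Links in the spanning trees depend on none, and every other edge depends on at most $k+k^2$. The resulting path involves $O(\log m)$ pieces of size at most $kL$, which proves the Claim.

*Part (iv).* Here $\xi>0$. Put $R=\lceil\sqrt m\,\rceil$. Exchange vertices for loops, one at a time, until an edge is free, or $R$ exchanges have been made, or no loop remains. In the first case we are done. In the second case $\xi\ge R$ by (2), and the Claim finishes the path.

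In the remaining case (1) gives $n_2>|V|$, so some component has more links than vertices. If it has at most $R$ vertices, (A) finishes the path. Otherwise apply (A) to a subtree with $R$ vertices. This loses one project and, by (2), raises $\xi$ above $R+3$. Now apply the Claim twice. By (2), $\xi\ge R$ at both applications. The whole path has depth at most $3$ and length $O(\sqrt m\log m)$. ∎

The next lemma, proved in Appendix A, provides the matching examples. A hypergraph is *$r$-sparse* if every set $S$ of at most $3r$ vertices contains at most $|S|$ edges.

**Lemma 2.** *Let $k\ge3$ and $\alpha>3/(k+1)$. There is $c>0$ such that, for every large $\bar n$, each of the following holds for some hypergraph as in Example 1 with $n\le\bar n$ vertices.*

*(i) $|E|>kn/2$, and the hypergraph is $\lfloor c\log\bar n\rfloor$-sparse.*

*(ii) $|E|>(k+1)n/3$, and the hypergraph is $\lfloor c\sqrt{\bar n}\rfloor$-sparse.*

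*(iii) $\alpha|E|>n$, and every set $S$ of at most $c\bar n$ vertices contains at most $(1-c)|S|$ edges.*

### 4.2 Perturbed dynamics and stochastically stable states

Let $G_T(x)$ be the expected number of times $s\in\{0,\dots,T-1\}$ with $x^s=x$.

**Definition 2.** Fix an integer $d\ge0$ and a horizon $T=T(\epsilon)$ with $T\epsilon^d\to\infty$ and $T\epsilon^{d+1}\to0$. A state $x$ is *stochastically stable at scale $d$* if $\liminf_{\epsilon\to0}G_T(x)/T>0$ for some initial state. The set of these states is $SS_d$.

The usual set $SS$ is obtained by letting $T\to\infty$ first. In this subsection, $C$ denotes constants that depend on the model and on $\kappa$, but not on $\epsilon$, $T$ or the initial state.

**Lemma 3.** *Assume e0 and put $g(z)=\epsilon^{\ell(z)}G_T(z)$. If $x$ and $y$ are joined by a path whose states all have at least $b$ projects, then $g(x)\le C\,(g(y)+\epsilon^b)$.*

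*Proof.* Put $K=2\kappa^2|X|^2$. We may assume $g(x)>K^{|X|}g(y)$. List the values of $g$ in decreasing order starting from $g(x)$, and stop at the first drop by a factor greater than $K$. This gives $\theta\ge K^{-|X|}g(x)$ such that $U=\{g\ge\theta\}$ contains $x$ but not $y$, and $g\le\theta/K$ outside $U$.

Let $j$ be the largest value of $|u\cap v|$ with $u\in U$ and $v\notin U$. The given path leaves $U$, so $j\ge b$. For a maximizing pair, go from $u$ down to $u\cap v$ and up to $v$. On the way we find adjacent states $u'\in U$ and $v'\notin U$ with $|u'\cap v'|=j$.

The expected number of exits from $U$ in $T$ periods is at least

$$G_T(u')\,\epsilon^{|u'\setminus v'|}/\kappa\ \ge\ \theta\epsilon^{-j}/\kappa .$$

The expected number of entries is at most

$$\sum_{v\notin U,\ u\in U}\kappa\, g(v)\,\epsilon^{-|u\cap v|}\ \le\ \theta\epsilon^{-j}/(2\kappa).$$

On every trajectory, exits exceed entries by at most one. Hence $\theta\le2\kappa\epsilon^j\le2\kappa\epsilon^b$. ∎

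**Proposition 4.** *Take a $k$-model, $k\ge2$, satisfying Assumptions v0 and e0.*

*(i) $SS_d=\mathcal L_d$ for every $d\ge0$. For $d\ge\ell^*$ the condition $T\epsilon^{d+1}\to0$ can be dropped, and $SS=\mathcal L$.*

*(ii) Every $x\in SS_d$ has $\ell(x)\ge\rho_d\ell^*$. Moreover, for all $\epsilon$, $T$ and initial states, the expected share of the first $T$ periods with fewer than $\rho_d\ell^*$ projects is at most $C(\epsilon+\epsilon^{-d}/T)$.*

*(iii) No $\rho_d$ can be replaced by a larger constant. For $k\ge3$ and $\alpha>3/(k+1)$, there are $c>0$ and arbitrarily large $k$-models with a state $x$ such that $\ell(x)<\alpha\ell^*$ and $x\in SS_d$ for all $d\le cm$.*

*Proof.* (i) If $x\notin\mathcal L_d$, apply Lemma 3 to an improving path, with $b=\ell(x)-d$. Its last state $y$ has $g(y)\le\epsilon^{\ell(x)+1}T$, so

$$G_T(x)\le C(\epsilon T+\epsilon^{-d}).\tag{4}$$

Hence $x\notin SS_d$.

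Now let $x\in\mathcal L_d$ be the initial state. Let $Y$ be the set of states reachable from $x$ by paths of depth at most $d$. Each $y\in Y$ has $\ell(y)\le\ell(x)$, and Lemma 3 gives

$$g(y)\le C\epsilon^{\ell(x)}\big(G_T(x)+\epsilon^{-d}\big).$$

If $y\in Y$ and $z\notin Y$, then $|y\cap z|\le\ell(x)-d-1$, since otherwise $z$ could be reached through $y\cap z$. The expected number of exits from $Y$ is therefore at most $C(T\epsilon^{d+1}+\epsilon)$, which tends to zero. Consequently

$$(1-o(1))\,T\le\sum_{y\in Y}G_T(y)\le C\big(G_T(x)+\epsilon^{-d}\big),\tag{5}$$

and $x\in SS_d$.

If $d\ge\ell^*$, then $Y=X$, and (5) holds for all $T$ and all initial states without the $o(1)$. Divide (4) and (5) by $T$ and let $T\to\infty$. The long-run frequency of a state is at most $C\epsilon$ outside $\mathcal L$ and at least $1/C$ in $\mathcal L$.

(ii) By Lemma 1 with $\alpha=\ell(x)/\ell^*$, a state with $\ell(x)<\rho_d\ell^*$ is not in $\mathcal L_d$. For $k=2$, parts (i) and (ii) of the lemma suffice, since $\rho_1=\rho_2=1$. Now sum (4) over these states.

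(iii) Use the vertex state $x$ of Example 1 with $M=1$. For a single vertex with $k$ one-ended edges, $x\in\mathcal L_0$ and $\ell(x)\le\ell^*/k$. For the complete graph on $k+1$ vertices, removing one vertex makes room for no edge, so $x\in\mathcal L_1$, while $\ell(x)\le2\ell^*/k$. This covers $d\le1$, and for $k=2$ the remaining constants equal one.

For $k\ge3$, take the hypergraph of Lemma 2(iii), so that $\ell(x)=n<\alpha\ell^*$. If the set $S$ of vertices without a copy has $|S|\le c\bar n$, the state has at most $n-c|S|$ projects. An improving path must therefore pass through $|S|=\lfloor c\bar n\rfloor$. Its depth is at least $c\lfloor c\bar n\rfloor=\Omega(m)$. ∎

When aggregate utility equals the number of projects (Assumption v1 of BMP), the constants $\rho_d$ are also the exact worst-case shares of maximum welfare.

## 5 Descriptive value of stochastic stability

We now ask how waiting times grow with the size of the model. In this section projects are drawn uniformly. Let $\tau_\alpha$ be the first time with $\ell(x^s)\ge\alpha\ell^*$, and define

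$$W_{k,\alpha}(m)=\sup_{\text{models}}\ \inf_{\epsilon}\ \max_{x^0}\ \mathbb E\,\tau_\alpha ,$$

where the supremum is over $k$-models with at most $m$ projects. Upper bounds will use the following observation: if $\Pr(\tau_\alpha\le T)\ge\eta$ from every initial state, then $\mathbb E\tau_\alpha\le T/\eta$.

### 5.1 Upper bounds

**Lemma 5.** *Take the sequential scheme. If every state in $B\subseteq X$ has an improving path of depth at most $d$ and length at most $r$, then from every initial state*

$$\sum_{x\in B}G_T(x)\le4(m+1)^r\big(\epsilon T+rm^2\epsilon^{-d}\log(1/\epsilon)\big).$$

*Proof.* The chain is reversible for $\pi(x)\propto\lambda^{\ell(x)}$, where $\lambda=(1-\epsilon)/\epsilon\ge1$, and $\min\pi\ge\epsilon^m$. Let $f_s$ be the density of the law of $x^s$ with respect to $\pi$. Put

$$\Phi_s=\sum_x\pi(x)f_s(x)\log f_s(x),\qquad D_s=\sum_{y\subset z}\pi(y)\Big(\sqrt{f_s(z)}-\sqrt{f_s(y)}\Big)^2,$$

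where the second sum is over adjacent pairs. Then $0\le\Phi_s\le m\log(1/\epsilon)$.

Revising $p$ replaces $f_s$ by its $\pi$-average on each feasible pair $\{y,y\cup\{p\}\}$ with $p\notin y$. Such a pair has mass $\pi(y)/\epsilon$ and conditional weights $\epsilon$ and $1-\epsilon$. For any $f\ge0$ we have

$$\mathbb E f\log f-\mathbb Ef\log\mathbb Ef\ \ge\ \operatorname{Var}\sqrt f.$$

Indeed, after scaling to $\mathbb Ef=1$, Jensen's inequality bounds the left side below by $-2\log\mathbb E\sqrt f\ge1-(\mathbb E\sqrt f)^2$. Apply this on each pair and average over $p$, using the convexity of $f\log f$. We obtain $\Phi_s-\Phi_{s+1}\ge D_s/(2m)$, so

$$\sum_sD_s\le2m^2\log(1/\epsilon).$$

For each $x\in B$ choose a path as in the statement, without repeated states, and call its last state $x'$. By Cauchy–Schwarz,

$$\pi(x)f_s(x)\le\frac2\lambda\,\pi(x')f_s(x')+2r\lambda^d\sum_{\text{steps }y\subset z}\pi(y)\Big(\sqrt{f_s(z)}-\sqrt{f_s(y)}\Big)^2 .$$

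A given state lies on at most $(m+1)^r$ of the chosen paths. Hence $\Pr(x^s\in B)\le(m+1)^r(4\epsilon+2r\epsilon^{-d}D_s)$. Summing over $s<T$ proves the lemma. ∎

The destructive scheme need not be reversible, so we treat it directly.

**Lemma 6.** *Under the destructive scheme, $W_{k,\alpha}(m)\le m^{O(1)}$ for $\alpha<2/k$.*

*Proof.* Let $\epsilon\le1/(2m)$. A *collision* consists of two dissolutions with no formation in between, including two in the same period. After a dissolution the state is not maximal, so each period brings a formation with probability at least $1/m$ until one occurs. A collision within $T$ periods therefore has probability at most

$$T\big((m\epsilon)^2+m\epsilon\cdot m^2\epsilon\big)\le2m^3\epsilon^2T.$$

Call the largest number of projects seen so far the *record*. Until a collision occurs, the state either attains the record, or is one project short of it and not maximal.

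Let $r=O(1)$ bound the number of exchanges in Lemma 1(ii). By making the final addition as soon as one is possible, we may assume that every exchange starts from a maximal state. From a maximal state, the first change comes within $\lceil1/\epsilon\rceil$ periods and removes exactly a prescribed project with probability at least $1/(4m)$. A prescribed feasible addition happens in the next period, with no error, with probability at least $1/(2m)$.

Divide time into blocks of $(r+1)(\lceil1/\epsilon\rceil+2)$ periods. If a block starts with no past collision and with the record below $\alpha\ell^*$, it raises the record with probability at least $\eta=(8m^2)^{-r-1}$. The record rises at most $m$ times, so the expected number of such blocks is at most $m/\eta$.

By Markov's inequality, with probability at least $3/4$ the target is reached or a collision occurs within $T=m^{O(1)}/\epsilon$ periods. If $\epsilon$ is a sufficiently large fixed power of $1/m$, the collision probability is at most $1/4$. Then $\mathbb E\tau_\alpha\le2T$. ∎

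### 5.2 Lower bounds and the classification

The next lemma, proved in Appendix B, shows that many copies of the vertex projects trap the process at every error rate.

**Lemma 7.** *Take the model of Example 1 for an $r$-sparse hypergraph, with $M\ge360k^2$, and put $\sigma=kn(180k^2/M)^r$. Take the sequential or the destructive scheme, with any $\epsilon$. The probability of exceeding $n$ projects within $T$ periods is at most $T\sigma$ from a vertex state, and at most $T\sigma+kn^2/M$ from the empty state.*

**Proposition 8.** *Let $k\ge3$ and $\alpha\in(0,1]$. Under the sequential scheme:*

*(i) if $\alpha<2/k$, then $\log W_{k,\alpha}(m)=\Theta(\log m)$;*

*(ii) if $2/k\le\alpha<3/(k+1)$, then $\log W_{k,\alpha}(m)=\Theta(\log^2m)$;*

*(iii) if $\alpha=3/(k+1)$, then $\log W_{k,\alpha}(m)$ is $\Omega(\sqrt m)$ and $O(\sqrt m\log^2m)$;*

*(iv) if $\alpha>3/(k+1)$, then $\log W_{k,\alpha}(m)=\Theta(m)$.*

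*Under the destructive scheme, (i), (iv) and the lower bounds in (ii) and (iii) hold. Under either scheme, the waiting time is polynomial if and only if $\alpha<2/k$.*

*Proof.* We begin with the upper bounds. Apply Lemma 5 to $B=\{\ell<\alpha\ell^*\}$ with $\epsilon=(m+1)^{-r}/16$. For some $T=m^{O(r(d+1))}$, the expected share of the first $T$ periods spent in $B$ is at most $1/2$ from every initial state. Hence $\mathbb E\tau_\alpha\le2T$. The values of $r$ and $d$ in Lemma 1 give (i)–(iii) for the sequential scheme. Lemma 6 gives (i) for the destructive scheme.

For (iv), fix $o\in\mathcal L$. Under the sequential scheme take $\epsilon=1/2$. With probability at least $(m!\,m^{-m}2^{-m})^2=\exp(-O(m))$, one pass through all the projects empties the state and a second pass forms $o$.

Under the destructive scheme take $\epsilon=1/m$. The state equals $o$ after $2\ell^*$ periods if three independent events occur:

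- all draws lie in $o$, and the last $\ell^*$ of them are distinct;
- each project of $x^0\setminus o$ is hit in the first $\ell^*$ periods;
- no project of $o$ is hit in the last $\ell^*$ periods.

Their probabilities are at least $3^{-\ell^*}(\ell^*/m)^{2\ell^*}$, $(\ell^*/(2m))^{\ell^*}$ and $4^{-m}$. Since $(\ell^*/m)^{\ell^*}\ge\exp(-m)$, the product is $\exp(-O(m))$.

We turn to the lower bounds. With $m$ disjoint projects and an empty initial state, $\tau_\alpha\ge\alpha m$, which gives (i). For (ii), (iii) and (iv), use the hypergraphs in parts (i), (ii) and (iii) of Lemma 2, respectively. In each case $\alpha\ell^*>n$, so Lemma 7 gives $\mathbb E\tau_\alpha\ge1/(2\sigma)$ from a vertex state.

For (ii), take $\bar n=\lfloor m^{1/5}\rfloor$ and $M=\bar n^3$. Then $r=\Omega(\log m)$ and $\log(1/\sigma)=\Omega(\log^2m)$. For (iii) and (iv), take $M=360k^2$ and $\bar n=\lfloor m/(M+k)\rfloor$. Then $\sigma\le km2^{-r}$, with $r=\Omega(\sqrt m)$ and $r=\Omega(m)$ respectively. ∎

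Slowness does not depend on a contrived initial state. Take $\bar n=\lfloor m^{1/5}\rfloor$ and $M=\bar n^3$ in all three constructions. By Lemma 7, the lower bounds in (ii)–(iv), with $m^{1/5}$ in place of $m$, then hold for $\log\tau_\alpha$ from the empty state with probability tending to one.

## 6 Conclusions and future research

Rare errors eventually select the states with the most projects, but they do so in stages. Single errors raise the guaranteed fraction from $1/k$ to $2/k$, and pairs of errors raise it to $3/(k+1)$. Once projects may use three or more hours, every larger fraction can take exponential time, whatever the error rate.

Three questions remain open. The first is whether the upper bounds in Proposition 8(ii) and (iii) hold for the destructive scheme, since our proof uses reversibility. The second concerns the uniform scheme, which is covered by Proposition 4 but not by Section 5. The third is the power of the logarithm at $\alpha=3/(k+1)$.

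## Appendix A: Sparse hypergraphs

*Proof of Lemma 2.* (i) Erdős and Sachs (1963) proved that for every $g\ge3$ there is a $k$-regular graph with at most $4k^g$ vertices and no cycle shorter than $g$. Take the largest $g$ with $4k^g\le\bar n$, and replace one edge $\{u,v\}$ by the two loops $\{u\}$ and $\{v\}$. Then $|E|=kn/2+1$.

A set of fewer than $g$ vertices contains neither a cycle of links nor a path from $u$ to $v$. Each of its components is thus a tree with at most one loop, as required.

For the other two parts, let $V=\{1,\dots,n\}$ with $3\mid n$. Take as edges the triples of $k-2$ independent uniformly random partitions of $V$ into triples. A union bound shows that a fixed set $U$ contains at least $j$ triples with probability at most

$$\binom{kn}{j}\Big(\frac{|U|}{n}\Big)^{3j}\le\Big(\frac{3k|U|^3}{jn^2}\Big)^j.\tag{a}$$

Below, $C$ denotes constants depending only on $k$ and $\alpha$, and $\gamma>0$ is a small constant.

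(ii) Let $n$ be the largest multiple of $3$ not exceeding $\bar n$. Add all links $\{i,i+1\}$ and the loops $\{1\}$ and $\{n\}$. Every degree is $k$, and $|E|=(k+1)n/3+1$.

Put $R=\lfloor\gamma\sqrt n\rfloor$, and suppose that a set $S$ with $|S|\le R$ contains more than $|S|$ edges. Let $j-1$ be the number of maximal intervals of $S$ that contain neither $1$ nor $n$. Then $S$ contains $|S|-(j-1)$ links and loops, and hence at least $j$ triples. Note that $1\le j\le R+1$.

Cut $V$ into consecutive blocks of length $L=\lceil R/j\rceil$, the last possibly shorter. There are at most $2nj/R$ blocks, and $S$ meets at most $R/L+2(j+1)\le5j$ of them. Their union $U$ has at most $5jL\le15R$ vertices.

The set $U$ consists of two possibly empty runs of blocks at the ends of $V$ and at most $j$ other runs. The starting blocks of the other runs can be chosen in at most $(6n/R)^j$ ways, and all the lengths in at most $2^{8j}$ ways. By (a), such a set $S$ exists with probability at most

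$$\sum_{j\ge1}\Big(C\,\frac nR\cdot\frac{R^3}{jn^2}\Big)^j\le\sum_{j\ge1}(C\gamma^2)^j<1.$$

Some outcome is therefore $\lfloor R/3\rfloor$-sparse.

(iii) Fix $L$ with $\alpha\big((k+1)/3-1/L\big)>1$, and let $n$ be the largest multiple of $3L$ not exceeding $\bar n$. Cut $V$ into consecutive blocks of length $L$, and add the links $\{i,i+1\}$ inside blocks. Then $|E|=(k+1)n/3-n/L$, so $\alpha|E|>n$.

Apply (a) with $j=\lceil2u/3\rceil$. The probability that some $u$ blocks, with $1\le u\le\gamma n$, contain at least $2u/3$ triples is at most

$$\sum_{1\le u\le\gamma n}\Big(\frac{3n}u\Big)^u\Big(\frac{Cu^2}{n^2}\Big)^{2u/3}\le\sum_{u\ge1}(C\gamma^{1/3})^u<1.$$

Fix an outcome for which this does not happen. A set $S$ of at most $\gamma n$ vertices meets $u\ge|S|/L$ blocks. It contains at most $|S|-u$ links and $2u/3$ triples, hence at most $(1-1/(3L))|S|$ edges. ∎

## Appendix B: Traps at every error rate

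*Proof of Lemma 7.* Identify the copies of each vertex, and write a state as $(I,F)$ with $I\subseteq V$ and $F\subseteq E$. Let $V(F)$ be the set of ends of edges in $F$.

*Step 1: monotonicity.* Write $(I,F)\preceq(I',F')$ if $I\supseteq I'$ and $F\subseteq F'$. The vertex state is the least state. To *try* a vertex or an edge is to add it if feasible. Trying or deleting a given vertex or edge preserves $\preceq$. Trying an edge moves a state weakly up, and trying a vertex moves it weakly down.

Both schemes apply such operations, chosen independently of the state.

- A sequential period performs at most one operation. Each vertex is tried with probability $M(1-\epsilon)/m$, each edge is tried with probability $(1-\epsilon)/m$, and each vertex or edge is deleted with probability $\epsilon/m$.
- A destructive period makes one try, with probability $M/m$ for each vertex and $1/m$ for each edge, followed by independent deletions.

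Let $\mathcal D$ be the set of states in which every connected component of $F$ has at most $r$ edges. It is closed downward. By sparsity, any union $F_0$ of components of such an $F$ has $|V(F_0)|\ge|F_0|$. States in $\mathcal D$ therefore have at most $n$ projects.

*Step 2: a reference distribution.* Take $a>0$ and $b\ge0$ with $\theta=a/(1+b)\le16/M$. Let $\nu_0(I,F)\propto a^{|F|}b^{|I|}$ on feasible states, and let $\nu$ be $\nu_0$ conditioned on $\mathcal D$.

Under $\nu$, the law of $F$ is proportional to $a^{|F|}(1+b)^{-|V(F)|}$. Comparing $F$ with $F\setminus F_0$, as in a Peierls argument, shows that a given $F_0$ is a union of components of $F$ with probability at most $\theta^{|F_0|}$.

Let $Z$ be an independent random set of edges with $\Pr(Z\supseteq Z_0)\le(4/m)^{|Z_0|}$ for all $Z_0$. If $K$ is a component of $F\cup Z$, then $K\cap F$ is a union of components of $F$, and $K\setminus F\subseteq Z$. A given $K$ is thus a component with probability at most $(\theta+4/m)^{|K|}\le(20/M)^{|K|}$.

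There are at most $kn(3k)^{2j}$ connected sets of $j$ edges, as one sees by walking around a spanning tree. Hence $F\cup Z$ has a component with more than $r$ edges with probability at most

$$kn\sum_{j>r}(180k^2/M)^j\le\sigma.$$

Consider a transition $Q$ that preserves $\nu_0$ and adds no edges outside such a set $Z$. Then $\nu Q\le\nu$ pointwise on $\mathcal D$, and $\nu Q$ gives mass at most $\sigma$ to the complement. Therefore

$$\|\nu Q-\nu\|_{TV}\le\sigma.\tag{b}$$

We will show, for suitable $a$ and $b$:

**(∗)** One period applied to a sample of $\nu$ can be coupled to lie below a sample of $\nu$, except with probability $\sigma$.

For the sequential scheme take $a=(1-\epsilon)/\epsilon$ and $b=Ma$. Then $\nu_0$ is stationary and $\theta\le1/M$. Let $Z$ consist of the edge tried, if any. Now (∗) follows from (b).

*Step 3: the destructive scheme.* Postpone the edge deletions of each period to the start of the next. Starting from a state without edges, the true state is always obtained from the shifted one by deleting edges. It is therefore enough to treat the shifted process.

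Put $q=4/m$ and $\beta=1/(2n)$. Replace the draw by two independent steps. First try every edge of a set $Z$ that contains each edge independently with probability $q$. Then try a random vertex $Y$, which equals each vertex with probability $\beta$ and is absent with probability $1/2$.

Since $|E|/m\le1/8$, we have $\Pr(Z=\{e\},\ Y\text{ absent})\ge1/m$ and $\beta\le M/m$. We can therefore couple the true draw so that it equals $e$ only when $Z=\{e\}$ and $Y$ is absent, and equals $v$ whenever $Y=v$. Under this coupling the modified period ends weakly above the unmodified one. The modified period has two stages.

The first stage deletes edges and then tries $Z$. Given $I$, the edges with no end in $I$ follow independent two-state chains with stationary odds of presence $a=q/(\epsilon(1-q))$. Take this $a$, and set $1+b=\max\{1,\beta/\epsilon\}$. Then

$$\theta\le\frac{q}{\beta(1-q)}\le\frac{16}{M}.$$

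The stage preserves $\nu_0$, so (b) applies to it.

The second stage tries $Y$ and then deletes vertices. We show that it takes $\nu$ to a law stochastically below $\nu$. This is immediate if $b=0$, since then $I$ is empty under $\nu$.

Otherwise condition on $F$. The $n'$ vertices outside $V(F)$ are independently vacant with odds $z=1/b=\epsilon/(\beta-\epsilon)$. After $Y$ is tried, a given set of $j$ of them is the vacant set with probability proportional to $z^j\phi(j)$, where

$$\phi(j)=1-\beta j+\beta z(n'-j).$$

We have $0<\phi(j)\le1+z$ and $\phi(j)-\phi(j+1)=\beta(1+z)$. Hence $\phi(j+1)\le(1-\beta)\phi(j)$. Each vertex, conditionally on all the others, is thus vacant with odds at most $(1-\beta)z$.

Revealing the vertices one at a time, we can couple the vacant set to lie inside a set of independent vacancies with exactly these odds. After the deletions, this comparison configuration has independent occupation probabilities

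$$\frac{1-\epsilon}{1+(1-\beta)z}=\frac{\beta-\epsilon}{\beta}=\frac b{1+b}.$$

This is the law of $I$ given $F$ under $\nu$. Combining the two stages proves (∗).

*Step 4: conclusion.* Concatenate the couplings in (∗). By monotonicity, the process started at the least state stays below a sequence of samples of $\nu$ for $T$ periods, except with probability $T\sigma$. On that event it stays in $\mathcal D$ and never exceeds $n$ projects.

Finally, run the process from the empty state with the same operations. A given vertex is tried before every edge, except with probability $|E|/(|E|+M)\le kn/M$. So, except with probability $kn^2/M$, all vertices are tried before any edge. On that event the process has at most $n$ projects until all vertices have been tried, and from then on it coincides with the process started at the vertex state. ∎
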